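\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{An elementary proof of the crank parity congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_e(n)$ and $M_o(n)$ count the partitions of $n$ whose crank is
even and odd, respectively. Choi, Kang, and Lovejoy used modular
functions to show that $5^{\alpha+1}$ divides $M_e(n)-M_o(n)$
whenever $5^{2\alpha+1}$ divides $24n-1$. We give a short proof of
this theorem from Jacobi's triple product identity and symmetric
polynomials. It requires no modular functions and no table of initial
relations.
\end{abstract}
\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of
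positive integers, called its parts. In 1944, Dyson \cite{Dyson}
asked for a statistic, the \emph{crank}, that would account for
Ramanujan's partition congruence modulo $11$, and in 1988 Andrews and
Garvan \cite{AG} supplied one. The crank of a partition without ones
is its largest part. If there are $\mu>0$ ones, it is the number of
parts exceeding $\mu$, minus $\mu$.

Write $M_e(n)$ and $M_o(n)$ for the numbers of partitions of $n$ with
even and odd crank. Put $(z;q)_\infty=\prod_{j\geq0}(1-zq^j)$ and
\begin{equation}\label{g}
g(q)=\sum_{n=0}^\infty c(n)q^n:=\frac{(q;q)_\infty}{(-q;q)_\infty^2}.
\end{equation}
According to \cite{AG}, for $n>1$ the coefficient of $z^mq^n$ in
$(q;q)_\infty/((zq;q)_\infty(q/z;q)_\infty)$ is the number of
partitions of $n$ with crank $m$. Thus $c(n)=M_e(n)-M_o(n)$ for
$n>1$. Our purpose is to give a simple proof of the main theorem of
Choi, Kang, and Lovejoy on this difference.

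\begin{thm}[\cite{CKL}]\label{family}
If $\alpha\geq0$ and $24n\equiv1\pmod{5^{2\alpha+1}}$, then
$$M_e(n)-M_o(n)\equiv0\pmod{5^{\alpha+1}}.$$
\end{thm}

For instance, the partitions of $4$ have cranks $4,2,0,-2,-4$, so
that $M_e(4)-M_o(4)=5$. Their generating function for the case
$\alpha=0$ comes out as a by-product.

\begin{thm}[\cite{CKL}]\label{gf}
We have
$$\sum_{n=0}^\infty\bigl(M_e(5n+4)-M_o(5n+4)\bigr)q^n
=\frac{5(q;q^2)_\infty^2(q^5;q^5)_\infty(q^{10};q^{10})_\infty^2}
{(q^2;q^2)_\infty^2}.$$
\end{thm}

The proof in \cite{CKL} follows Gordon and Hughes \cite{GH}, whose
method goes back to Watson \cite{Watson}. Two operators are applied
alternately, and one needs $5$-adic bounds for their matrices. In
\cite{CKL}, orders at the cusps of $\Gamma_0(10)$ and $\Gamma_0(50)$
and Fourier expansions are used to establish nine initial relations.
Four of them determine a quintic equation, and the other five start a
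recurrence for the second operator. The bounds, together with a
supplementary congruence for the second matrix, come from inductions
for which the reader is referred to \cite{GH}. Later, Chen, Chen, and
Garvan \cite{CCG1,CCG2} used modular functions and initial relations
to treat the parity of the rank and the prime $7$, and Amdeberhan and
Merca \cite{AM} reproved the case $\alpha=0$ of Theorem~\ref{family}.
Wang \cite{Wang} has recently given a general form of Watson's
method, based on overconvergent modular forms and the canonical
subgroup.

We keep the alternating scheme and the auxiliary functions of
\cite{CKL}. The quintic is that of \cite{CKL,GH}, but we read it off
from a dissection, as Hirschhorn and Hunt \cite{HH} did for the
partition function. The new point is formula \eqref{FG}, which
expresses the multiplier in the second operator through the roots of
the same quintic. Both matrices are then given by closed formulas in
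the power sums of these roots, and each bound is obtained by taking
the valuation of one formula. This removes the cusp calculations, the
nine initial relations, and the inductions on matrix entries. The
second bound is also sharper than the one in \cite{CKL}, so the
supplementary congruence is not needed.

Section~2 contains the proofs of both theorems. Once \eqref{g} is
given, the only result on $q$-series that we assume is the triple
product identity
\begin{equation}\label{jtp}
\sum_{n\in\Z}z^nq^{n(n+1)/2}
=(q;q)_\infty(-zq;q)_\infty(-1/z;q)_\infty.
\end{equation}
Section~3 has two closing remarks.

\section{Proof of Theorems \ref{family} and \ref{gf}}

Taking $z=1$ in \eqref{jtp} gives
$$\psi(q):=\sum_{n=0}^\infty q^{n(n+1)/2}
=(q;q)_\infty(-q;q)_\infty^2=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty},$$
so that $g(q)=(q;q)_\infty^2/\psi(q)$. Define
$$F:=\frac{q\,g(q)}{g(q^{25})},\qquad
G:=\frac{q\,\psi(q^5)^2}{\psi(q)^2},\qquad H:=\frac1G.$$
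Both $F$ and $G$ lie in $q+q^2\Z[[q]]$. Let $U$ be the operator
$\sum a(n)q^n\mapsto\sum a(5n)q^n$. Setting $\zeta=e^{2\pi i/5}$ and
$q_k=\zeta^kq^{1/5}$, we have
\begin{equation}\label{U}
U(f)=\frac15\sum_{k=0}^4f(q_k),\qquad
U\bigl(h(q^5)f(q)\bigr)=h(q)\,U(f).
\end{equation}
For $\alpha\geq0$, put $\delta_\alpha=(5^{2\alpha}-1)/24$ and
$$L_0=1,\qquad L_{2\alpha+1}=U(FL_{2\alpha}),\qquad
L_{2\alpha+2}=U(L_{2\alpha+1}).$$
Since $\delta_{\alpha+1}=\delta_\alpha+5^{2\alpha}$, the second rule
in \eqref{U} gives, by induction,
\begin{equation}\label{L}
\begin{aligned}
g(q)L_{2\alpha}&=\sum_{n}c(5^{2\alpha}n-\delta_\alpha)q^n,\\
g(q^5)L_{2\alpha+1}&=\sum_{n}c(5^{2\alpha+1}n-\delta_{\alpha+1})q^n,
\end{aligned}
\end{equation}
where $c(m)=0$ for $m<0$. The numbers
$m=5^{2\alpha+1}n-\delta_{\alpha+1}$ are exactly the solutions of
$24m\equiv1\pmod{5^{2\alpha+1}}$, and none of them is $0$ or $1$.
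Hence Theorem~\ref{family} is a consequence of the next statement.

\begin{thm}\label{main}
For every $\alpha\geq0$, we have $L_{2\alpha+1}\in5^{\alpha+1}\Z[G]$.
\end{thm}

The proof rests on three lemmas. The identities in the first are
known from work on Ramanujan's notebooks (see \cite[Ch.~19,
Entry~10]{Berndt} and \cite{Kang}), but we include a proof.

\begin{lem}\label{theta}
Let $A(q)=\sum_{n\in\Z}q^{n(5n+1)/2}$ and
$B(q)=\sum_{n\in\Z}q^{n(5n+3)/2}$. Then
\begin{align}
\psi(q)&=A(q^5)+qB(q^5)+q^3\psi(q^{25}),\label{t1}\\
q\,\psi(q^5)^2(H-1)&=A(q)B(q),\label{t2}\\
q^2\psi(q^5)^4(H-1)(H-5)&=(q;q)_\infty^2(q^5;q^5)_\infty^2.\label{t3}
\end{align}
\end{lem}

\begin{proof}
By \eqref{jtp},
$$\theta(z):=\sum_{x\text{ odd}}z^xq^{(x^2-1)/8}
=(z+z^{-1})(q;q)_\infty(-z^2q;q)_\infty(-z^{-2}q;q)_\infty.$$
Splitting $\theta(1)=2\psi(q)$ according as
$x\equiv\pm1,\pm3,5\pmod{10}$ gives \eqref{t1}.

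Let $S_k$ be the sum of $q^{(x^2+y^2-2)/8}$ over odd integers $x,y$
with $x+2y\equiv k\pmod5$. The rotation $(x,y)\mapsto(-y,x)$ doubles
$x+2y$ modulo $5$, so $S_1=S_2=S_4=S_3$. The map
$(x,y)\mapsto(r,s)=(x+2y,y-2x)$ is a bijection from pairs of odd
integers to pairs of odd integers with $s\equiv3r\pmod5$, and
$r^2+s^2=5(x^2+y^2)$. The classes $(r,s)\equiv(5,5)$ and $(1,3)$
modulo $10$ therefore give
$$S_0=4q\psi(q^5)^2,\qquad S_1=A(q)B(q).$$
Now $\theta(1)^2=S_0+4S_1$ and
$\theta(\zeta)\theta(\zeta^2)=\sum_k\zeta^kS_k=S_0-S_1$. With
\eqref{jtp}, these two equations yield
\begin{align*}
\psi(q)^2-q\psi(q^5)^2&=A(q)B(q)
=(q^5;q^5)_\infty^2\frac{(-q;q)_\infty}{(-q^5;q^5)_\infty},\\
\psi(q)^2-5q\psi(q^5)^2&=-\theta(\zeta)\theta(\zeta^2)
=(q;q)_\infty^2\frac{(-q^5;q^5)_\infty}{(-q;q)_\infty}.
\end{align*}
The first line is \eqref{t2}, and the product of the two is
\eqref{t3}.
\end{proof}

\begin{lem}\label{quintic}
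The elementary symmetric functions of the five series
$$u_k:=\frac{\psi(q_k)}{q_k^3\,\psi(q^5)}\qquad(0\leq k\leq4)$$
are
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_1=5,\qquad\sigma_2=15-5H,\qquad\sigma_3=25-15H,\\
\sigma_4=25-25H+5H^2,\qquad\sigma_5=H^3.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{FG}
G(q_k)=\frac{H}{u_k^2},\qquad
F(q_k)=\frac{(u_k^2-H)(u_k^2-5H)}{u_k(H-1)(H-5)}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{t1} and \eqref{t2}, we have
$u_k=1+\zeta^{2k}a+\zeta^{-2k}b$, where
$$a=\frac{A(q)}{q^{3/5}\psi(q^5)},\qquad
b=\frac{B(q)}{q^{2/5}\psi(q^5)},\qquad ab=H-1.$$
The $u_k$ are distinct, since their leading terms are $q_k^{-3}$. So
the identity $(x+y)^5-5xy(x+y)^3+5x^2y^2(x+y)=x^5+y^5$ shows that
$$\prod_{k=0}^4(X-u_k)
=(X-1)^5-5(H-1)(X-1)^3+5(H-1)^2(X-1)-a^5-b^5,$$
which gives $\sigma_1,\dots,\sigma_4$. Next, $\prod_k(1-q_k^n)$ is
$(1-q^{n/5})^5$ if $5\mid n$ and $1-q^n$ otherwise. As
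$\psi(q)=\prod_{n\geq1}(1-q^n)^{(-1)^n}$, it follows that
$\prod_k\psi(q_k)=\psi(q)^6/\psi(q^5)$, that is, $\sigma_5=H^3$.

The formula for $G(q_k)$ is immediate from the definitions. Replacing
$q$ by $q_k$ in \eqref{t3}, and using $H(q_k)=u_k^2/H$ and
$\psi(q)^4/H^2=q^2\psi(q^5)^4$, we get
$$q_k^2\,q^2\psi(q^5)^4(u_k^2-H)(u_k^2-5H)
=(q_k;q_k)_\infty^2(q;q)_\infty^2.$$
Dividing this by \eqref{t3} gives
\[
\frac{(u_k^2-H)(u_k^2-5H)}{(H-1)(H-5)}
=\frac{(q_k;q_k)_\infty^2}{q_k^2\,(q^5;q^5)_\infty^2}
=u_k\,\frac{q_k\,g(q_k)}{g(q^5)}=u_kF(q_k).\qedhere
\]
\end{proof}

Let $\pi$ denote the $5$-adic order on $\Q$, with $\pi(0)=\infty$.

\begin{lem}\label{bounds}
For $i\geq0$, the series $U(G^i)=\sum_ja_{ij}G^j$ and
$U(FG^i)=\sum_jb_{ij}G^j$ belong to $\Z[G]$, and
$$6\pi(a_{ij})\geq5j-i-6,\qquad 6\pi(b_{ij})\geq5j-i-3.$$
\end{lem}

\begin{proof}
Let $p_m=\sum_ku_k^m$ for $m\in\Z$. By \eqref{U} and \eqref{FG},
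\begin{align}
5\,U(G^i)&=H^ip_{-2i},\label{UG}\\
5(H-1)(H-5)\,U(FG^i)
&=H^i\bigl(p_{3-2i}-6Hp_{1-2i}+5H^2p_{-1-2i}\bigr).\label{UFG}
\end{align}
By the fundamental theorem on symmetric polynomials, $p_m$ is, for
$m\geq0$, an integer combination of products
$\sigma_{r_1}\sigma_{r_2}\cdots$ with $r_1+r_2+\cdots=m$. The same
holds for $p_{-m}$ with $\sigma_r$ replaced by
$\sigma_{5-r}/\sigma_5$, where $\sigma_0=1$. Thus the right sides of
\eqref{UG} and \eqref{UFG} are Laurent polynomials in $H$.

We claim that the second of them vanishes at $H=1$ and $H=5$. The
expressions for $p_m$ are universal, so its value at a number
$h\neq0$ is
$$h^i\sum_x x^{-2i-1}(x^2-h)(x^2-5h),$$
where $x$ runs, with multiplicity, over the roots of
$\sum_{r=0}^5(-1)^r\sigma_rX^{5-r}$ specialized at $H=h$. By
\eqref{sigma}, this quintic is $(X-1)^5$ for $h=1$ and
$(X-5)(X^2-5)^2$ for $h=5$. In both cases every summand is zero,
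which proves the claim. Hence $U(G^i)$ and $U(FG^i)$ both lie in
$\Q[G,G^{-1}]$. They also lie in $\Z[[q]]=\Z[[G]]$, and so they lie
in $\Z[G]$.

For the bounds, define $w$ on $\Q[G,G^{-1}]$ by
$$w\Bigl(\sum_jc_jG^j\Bigr):=\min_j\bigl(6\pi(c_j)-5j\bigr),$$
so that $w(5)=6$ and $w(H)=5$. We have
$w(f_1+f_2)\geq\min(w(f_1),w(f_2))$ and $w(f_1f_2)=w(f_1)+w(f_2)$.
(The equality is Gauss's lemma: if $j_1,j_2$ are the least indices
attaining the minima for $f_1,f_2$, then the term of index $j_1+j_2$
in $f_1f_2$ has value exactly $w(f_1)+w(f_2)$.) By \eqref{sigma},
$$\bigl(w(\sigma_1),\dots,w(\sigma_5)\bigr)=(6,6,11,12,15).$$
Thus $w(\sigma_r)\geq3r$ and $w(\sigma_{5-r}/\sigma_5)\geq-3r$, and
consequently
$$w(p_m)\geq3m\qquad(m\in\Z).$$
Now \eqref{UG} gives $w(U(G^i))\geq-i-6$. In \eqref{UFG}, the three
terms on the right have values at least $9-i$, $8-i$, and $13-i$,
while $w\bigl(5(H-1)(H-5)\bigr)=6+0+5=11$. Hence
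$w(U(FG^i))\geq-i-3$. These are the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=1,2$, let $V_r$ be the set of $\sum_ic_iG^i\in\Z[G]$ with
$6\pi(c_i)\geq i-r$ for all $i$. This condition holds automatically
for $i\leq1$.

If $f\in V_2$, then by Lemma~\ref{bounds} the coefficients of
$U(f)=\sum_jd_jG^j$ are integers with $6\pi(d_j)\geq5j-8$. Since
$5j-8\geq j-1$ for $j\geq2$, we have $U(f)\in V_1$.

If $f\in V_1$, then the coefficients of $U(Ff)=\sum_je_jG^j$ are
integers with $6\pi(e_j)\geq5j-4$. Hence $5\mid e_j$ for $j\geq1$,
and $e_0=0$ because $F$ has no constant term. Since
$6\pi(e_j/5)\geq5j-10\geq j-2$ for $j\geq2$, we have $U(Ff)\in5V_2$.

Starting from $L_0=1\in V_1$, we obtain $L_{2\alpha}\in5^\alpha V_1$
and $L_{2\alpha+1}\in5^{\alpha+1}V_2$ for all $\alpha\geq0$. This
proves Theorem~\ref{main}, and with it Theorem~\ref{family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gf}]
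We have $p_1=5$, $p_3=\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3=30H-25$,
and $p_{-1}=\sigma_4/H^3$. For $i=0$, the right side of \eqref{UFG}
is therefore $5\sigma_4/H-25=25(H-1)(H-5)/H$. Hence $L_1=U(F)=5G$,
and \eqref{L} gives
$$\sum_{n=0}^\infty c(5n+4)q^n=\frac{5\,G\,g(q^5)}{q}
=\frac{5\,(q^5;q^5)_\infty^2\,\psi(q^5)}{\psi(q)^2},$$
which is the stated product.
\end{proof}

\section{Concluding Remarks}

First, the bound for $a_{ij}$ in Lemma~\ref{bounds} is equivalent to
the one in \cite{CKL}. For $b_{ij}$, the bound there amounts to
$6\pi(b_{ij})\geq5j-i-6$, which does not show that $5\mid b_{11}$.
Our extra $3$ is due to the factor $H-5$ in \eqref{UFG}. As an
illustration, the case $i=1$ of \eqref{UFG} gives
$$U(FG)=-20G+305G^2-1475G^3+3875G^4-5625G^5+3125G^6,$$
and each of these six coefficients has the least $5$-adic order that
Lemma~\ref{bounds} allows.

Second, the function $G$ also underlies the congruences modulo powers
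of $5$ for the parity of the rank \cite{CCG1}. It would be
interesting to know whether a formula like \eqref{FG} can replace the
initial relations in that setting.

\end{document}
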